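\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\OPT}{\mathrm{OPT}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\restatedname}{}
\newtheorem*{restatedthm}{\restatedname}
\newenvironment{restated}[1]
  {\renewcommand{\restatedname}{#1}\begin{restatedthm}}
  {\end{restatedthm}}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\title{A Simpler Analysis for Bounded-Degree\\ Traveling Salesman Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a simpler proof of a theorem of Lee, Kwak, and An on the bounded-degree traveling salesman path problem (BDTSPP): in polynomial time, one can find a solution that costs at most $5/3$ times the optimum and exceeds each degree bound by at most $4$. The proof also covers their $(3/2,+2)$-approximation for the circuit version (BDTSP).

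The original analysis bounds the cost of parity correction by exhibiting a fractional point in the bounded-degree $T$-join polyhedron and invoking its integrality. We replace this step with an elementary observation. If each vertex is split into as many clones as it has unused degree, then an optimal walk becomes a Hamiltonian path or cycle on the clones, and its alternate edges form a perfect matching. The only outside tools are the Singh--Lau spanning tree algorithm, which the original proof also uses, and minimum-cost perfect matching. The same observation gives a $(2,+2)$-approximation for BDTSPP, whose degree violation is best possible unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

The traveling salesman problem (TSP) asks for a cheapest walk through all vertices of a graph. The classical algorithm of Christofides~\cite{christofides} and Serdyukov~\cite{serdyukov} takes a minimum spanning tree and corrects the parities of its degrees with a matching. Its approximation ratio is $3/2$ for closed walks and, as Hoogeveen~\cite{hoogeveen} showed, $5/3$ for walks with two prescribed ends. Friggstad and Mousavi~\cite{fm} introduced the bounded-degree version, in which the edges of the walk, counted with multiplicity, may give each vertex $v$ degree at most $b_v$.

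This version contains the Hamiltonian cycle and path problems, so one settles for an \emph{$(\alpha,+\beta)$-approximation}: a solution of cost at most $\alpha$ times the optimum, with degree at most $b_v+\beta$ at every $v$. Friggstad and Mousavi obtained $(3/2,+4)$ for the circuit problem (BDTSP). For the path problem (BDTSPP), Mousavi~\cite{mousavi} obtained a multiplicative degree guarantee and asked for an additive one. Lee, Kwak, and An~\cite{lka} answered this question with a $(5/3,+4)$-approximation, and improved the circuit guarantee to $(3/2,+2)$.

Their proof has two halves. The first finds a cheap spanning tree with degrees at most $b_v/2+2$, using the algorithm of Singh and Lau~\cite{sl}. The second corrects parities, and it is polyhedral. It needs a linear programming (LP) relaxation of each problem, the integrality of the bounded-degree $T$-join LP~\cite[Theorem~36.8]{schrijver}, and, for paths, a cut lemma of An, Kleinberg, and Shmoys~\cite{aks}. The fractional degrees are then rounded to integers of the right parity, and the resulting error is tracked to the end.

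In this paper, we keep the first half, which we prove again in a few lines, and replace the whole second half with the following lemma.

\begin{lemma}[Informal]\label{lem:walk}
Split each vertex $v$ into $r_v$ clones, joined to each other at no cost, so that the total number of clones is even. If a spanning walk visits each $v$ at most $r_v$ times, then the clones have a perfect matching that costs at most as much as the walk, and at most half as much if the walk is closed.
\end{lemma}

We take $r_v$ to be the degree that the tree leaves unused at $v$. Any perfect matching on the clones then corrects all parities and respects the relaxed degree bounds, so nothing has to be rounded. Moreover, the lemma lets the original combinatorial arguments of Christofides, Serdyukov, and Hoogeveen go through, even though degree bounds rule out the shortcutting on which they were based. In this way we recover both results of~\cite{lka} with a single algorithm.

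\begin{theorem}[Lee, Kwak, and An~\cite{lka}]\label{thm:circuit}
BDTSP admits a $(3/2,+2)$-approximation algorithm.
\end{theorem}

\begin{theorem}[Lee, Kwak, and An~\cite{lka}]\label{thm:path}
BDTSPP admits a $(5/3,+4)$-approximation algorithm.
\end{theorem}

The lemma also yields a trade-off that does not appear in~\cite{lka}.

\begin{theorem}\label{thm:path2}
BDTSPP admits a $(2,+2)$-approximation algorithm.
\end{theorem}

Here the violation cannot be reduced unless $\mathrm{P}=\mathrm{NP}$. By parity, a violation of at most one is no violation at all, and with $b_s=b_t=1$ and all other bounds equal to $2$, the feasible solutions are the Hamiltonian $s$-$t$ paths.

Lee, Kwak, and An also treat, by a separate method, the subset problems in which only some vertices must be visited. We do not reprove those results: our argument needs the optimal walk to visit the vertices of the tree.

\paragraph*{Related work.}
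The plan of correcting the parities of a Singh--Lau tree, and the tree lemma behind it (Lemma~\ref{lem:tree} below), are from~\cite{lka}. That paper also uses residual degree bounds like our $r_v$ in its subset algorithms. The graph-theoretic fact behind the tree lemma is older. Jackson and Wormald~\cite[Lemma~2.2]{jw} showed that a graph with a \emph{$k$-walk}, a spanning closed walk visiting each vertex at most $k$ times, has a spanning tree of maximum degree at most $k+1$. Hasanvand~\cite{hasanvand} gives versions for non-uniform bounds and open walks.

The devices in our second half are classical as well. Reducing degree-constrained problems to perfect matching by copying vertices goes back to Tutte~\cite{tutte}; see also~\cite{schrijver}. Viewing a $k$-walk as a Hamiltonian cycle after blowing up each vertex into a clique is familiar from the literature on $k$-walks that began with~\cite{jw}. Taking alternate edges of a cycle is the argument of~\cite{christofides,serdyukov}, and the three-way averaging in the proof of Theorem~\ref{thm:path} is Hoogeveen's~\cite{hoogeveen}. Our contribution is to observe that one graph of clones serves both to compute the parity correction and to bound its cost, which makes the polyhedral analysis unnecessary.

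\section{Preliminaries}\label{sec:prelim}
\subsection{Problems and Notation}

Let $G=(V,E)$ be a connected loopless graph with $|V|\ge2$, edge costs $c_e\ge0$, and positive integer degree bounds $b_v$. We identify a multiset $H$ of edges with the multigraph $(V,H)$; in particular, a connected $H$ spans $V$. Its cost $c(H)$ and its degrees $\deg_H(v)$ count multiplicities. We write $\uplus$ for the sum of multisets, and $H\subseteq 2G$ if $H$ contains no edge more than twice.

For an integer vector $r=(r_v)_{v\in V}$, we say that $H$ \emph{fits} $r$ if
\[
r_v-\deg_H(v)\in\{0,2,4,\dots\}\qquad\text{for all } v\in V.
\]
This combines a degree bound and a parity constraint, and the two problems of~\cite{lka} read as follows.

\begin{problem}[Bounded-Degree Traveling Salesman Problem (BDTSP)]
All bounds $b_v$ are even. Find a cheapest connected $H\subseteq 2G$ that fits $b$.
\end{problem}

\begin{problem}[Bounded-Degree Traveling Salesman Path Problem (BDTSPP)]
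The bounds of two distinct vertices $s$ and $t$ are odd, and all others are even. Find a cheapest connected $H\subseteq 2G$ that fits $b$.
\end{problem}

We consider only feasible instances. Fix an optimal solution $H^*$ and let $\OPT:=c(H^*)$. For even $\beta$, an $(\alpha,+\beta)$-approximation algorithm runs in polynomial time and returns a connected $H\subseteq2G$ that fits $b+\beta:=(b_v+\beta)_{v\in V}$ and has $c(H)\le\alpha\,\OPT$.

We may assume that $b_v\le 2\deg_G(v)+1$ for all $v$. Indeed, lowering a larger bound to whichever of $2\deg_G(v)$ and $2\deg_G(v)+1$ has the same parity does not change the feasible solutions.

Recall that a connected multigraph with at most two odd-degree vertices has an \emph{Eulerian walk}, which traverses each copy of each edge once. The walk is closed if all degrees are even, and otherwise runs from one odd-degree vertex to the other. Beyond this, we use two published results.

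\paragraph*{Bounded-degree spanning trees.}
\begin{lemma}[Singh and Lau~\cite{sl}]\label{lem:sl}
Given a graph with edge costs and integers $(B_v)_{v\in V}$, suppose that some spanning tree $F^*$ has $\deg_{F^*}(v)\le B_v$ for all $v$. Then one can find in polynomial time, without knowing $F^*$, a spanning tree $F$ with $c(F)\le c(F^*)$ and $\deg_F(v)\le B_v+1$ for all $v$.
\end{lemma}

\paragraph*{Perfect matchings.}
\begin{lemma}[Edmonds~\cite{edmonds}]\label{lem:edmonds}
In a graph with edge costs that has a perfect matching, a cheapest perfect matching can be found in polynomial time.
\end{lemma}

\section{Bounded-Degree Traveling Salesman Problems}\label{sec:main}

\subsection{Finding a Low-Degree Spanning Tree}

\begin{lemma}\label{lem:tree}
For both problems, one can find in polynomial time a spanning tree $F$ with $c(F)\le\OPT$ and $\deg_F(v)\le b_v/2+2$ for all $v$.
\end{lemma}

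\begin{proof}
Follow an Eulerian walk of $H^*$ starting at $s$ (for BDTSP, let $s$ be any vertex). For each $v\ne s$, keep the edge by which the walk first enters $v$. This edge comes from a vertex reached earlier, so the kept edges form a spanning tree $F^*$ rooted at $s$, and $c(F^*)\le\OPT$.

A vertex has at most one child for each time the walk leaves it. A vertex $v\ne s$ is left at most $b_v/2$ times and has one parent, while $s$ is left at most $(b_s+1)/2$ times and has no parent. Hence $\deg_{F^*}(v)\le\lfloor b_v/2\rfloor+1$ for all $v$. Apply Lemma~\ref{lem:sl} with these bounds.
\end{proof}

\subsection{Matchings on Clones}

Let $r$ be a vector of positive integers. The graph $G_r$ has $r_v$ \emph{clones} of each $v\in V$. Any two clones of the same vertex are joined by an edge of cost zero. For each edge $e=uv$ of $G$, every clone of $u$ is joined to every clone of $v$ by a copy of $e$, of cost $c_e$. Let $\mu(r)$ be the minimum cost of a perfect matching in $G_r$, or $\infty$ if there is none.

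Perfect matchings of $G_r$ correspond to multisets that fit $r$, as follows. Given a perfect matching, let $J$ be the multiset of edges of $G$ whose copies it uses. Then $J$ has the same cost, and it fits $r$ because the other $r_v-\deg_J(v)$ clones of $v$ are matched among themselves. Conversely, let $J$ fit $r$. For each edge $uv$ of $J$ in turn, match an unused clone of $u$ to an unused clone of $v$. This leaves an even number of clones of each vertex, which we pair up at no cost. Thus
\begin{equation}\label{eq:mu}
\mu(r)=\min\{c(J): J\text{ fits }r\}.
\end{equation}

\begin{restated}{Lemma~\ref{lem:walk}}[Formal]
Suppose that $\sum_v r_v$ is even. Let $H$ be a connected multiset of edges with at most two odd-degree vertices and with $\deg_H(v)\le2r_v$ for all $v$. Then $\mu(r)\le c(H)$. If all degrees of $H$ are even, then $\mu(r)\le c(H)/2$.
\end{restated}

\begin{proof}
List the vertices along an Eulerian walk of $H$, omitting the final return to the start if the walk is closed. Each $v$ occurs $\lceil\deg_H(v)/2\rceil$ times, which is between $1$ and $r_v$. We can therefore partition the clones of $v$ into nonempty blocks, one for each occurrence, and replace each occurrence by its block.

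The result is an ordering $w_1,\dots,w_N$ of all clones, where $N$ is even. Consecutive clones are joined by a zero-cost edge within a block, and by a copy of the corresponding edge of the walk between blocks. So $w_1,\dots,w_N$ is a Hamiltonian path of $G_r$ of cost $c(H)$, and it contains the perfect matching $\{w_1w_2,w_3w_4,\dots,w_{N-1}w_N\}$.

If the walk is closed, its last edge supplies $w_Nw_1$, and the cost is $c(H)$ with this edge included. Then $\{w_2w_3,w_4w_5,\dots,w_Nw_1\}$ is also a perfect matching, and the costs of the two matchings sum to $c(H)$.
\end{proof}

\subsection{A Common Algorithm for Both Problems}

\paragraph*{Algorithm description.}
The algorithm has a parameter $\beta\in\{2,4\}$.
\begin{enumerate}
\item Find a spanning tree $F$ by Lemma~\ref{lem:tree}, and set $r_v:=b_v+\beta-\deg_F(v)$ for all $v$.
\item Find a cheapest perfect matching of $G_r$, and let $J$ be the corresponding multiset that fits $r$.
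\item Starting from $F\uplus J$, delete two copies of an edge as long as some edge has three or more copies. Output the result $H$.
\end{enumerate}

\paragraph*{Algorithm analysis.}
By Lemma~\ref{lem:tree},
\begin{equation}\label{eq:r}
r_v\ \ge\ b_v/2+\beta-2\ >\ 0\qquad\text{for all }v.
\end{equation}
The sum $\sum_v r_v$ is even, since $\sum_v b_v$, $\beta$, and $\sum_v\deg_F(v)$ are even. Also, $\deg_{H^*}(v)\le b_v\le2r_v$. Hence Lemma~\ref{lem:walk} applies to $H^*$, and $G_r$ has a perfect matching. As $G_r$ has at most $4|E|+5|V|$ vertices, Lemma~\ref{lem:edmonds} finds a cheapest one in polynomial time.

The multiset $F\uplus J$ is connected, and it fits $b+\beta$ by the definition of $r$. The deletions in Step~3 preserve both properties and do not increase the cost. So $H\subseteq2G$ is connected, fits $b+\beta$, and satisfies
\begin{equation}\label{eq:cost}
c(H)\ \le\ c(F)+\mu(r)\ \le\ \OPT+\mu(r).
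\end{equation}
Only $\mu(r)$ remains to be bounded.

\subsection{Bounded-Degree Traveling Salesman Problem (BDTSP)}

\begin{restated}{Theorem~\ref{thm:circuit}}
BDTSP admits a $(3/2,+2)$-approximation algorithm.
\end{restated}

\begin{proof}
Take $\beta=2$. All degrees of $H^*$ are even, so Lemma~\ref{lem:walk} gives $\mu(r)\le\OPT/2$. Now apply~\eqref{eq:cost}.
\end{proof}

\subsection{Bounded-Degree Traveling Salesman Path Problem (BDTSPP)}

\begin{restated}{Theorem~\ref{thm:path}}
BDTSPP admits a $(5/3,+4)$-approximation algorithm.
\end{restated}

\begin{proof}
Take $\beta=4$, and let $P$ be the $s$-$t$ path in $F$. Note that $\deg_P(v)\equiv b_v\pmod 2$ for all $v$.

The multiset $H^*\uplus P$ is connected and has only even degrees. Its degree at $v$ is at most $b_v+2$, which is at most $2r_v$ by~\eqref{eq:r}. Lemma~\ref{lem:walk} therefore gives
\[
2\mu(r)\le\OPT+c(P).
\]
The rest of the tree, $F\setminus P$, fits $r$. Indeed,
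\[
r_v-\deg_{F\setminus P}(v)=\bigl(b_v+4-2\deg_F(v)\bigr)+\deg_P(v)
\]
is even, and it is nonnegative by Lemma~\ref{lem:tree}. So~\eqref{eq:mu} gives
\[
\mu(r)\le c(F)-c(P).
\]
Adding the two bounds yields $3\mu(r)\le\OPT+c(F)\le2\,\OPT$, and~\eqref{eq:cost} gives $c(H)\le\frac53\,\OPT$.
\end{proof}

\begin{restated}{Theorem~\ref{thm:path2}}
BDTSPP admits a $(2,+2)$-approximation algorithm.
\end{restated}

\begin{proof}
Take $\beta=2$. Lemma~\ref{lem:walk} applied to $H^*$ gives $\mu(r)\le\OPT$. Now apply~\eqref{eq:cost}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aks}
H.-C. An, R.~Kleinberg, and D.~B. Shmoys.
Improving Christofides' algorithm for the $s$-$t$ path TSP.
\emph{Journal of the ACM}, 62(5):34:1--34:28, 2015.

\bibitem{christofides}
N.~Christofides.
Worst-case analysis of a new heuristic for the travelling salesman problem.
Technical Report 388, Graduate School of Industrial Administration, Carnegie-Mellon University, 1976.

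\bibitem{edmonds}
J.~Edmonds.
Maximum matching and a polyhedron with $0,1$-vertices.
\emph{Journal of Research of the National Bureau of Standards}, 69B:125--130, 1965.

\bibitem{fm}
Z.~Friggstad and R.~Mousavi.
Bi-criteria approximation algorithms for bounded-degree subset TSP.
In \emph{ISAAC 2022}, LIPIcs 248, pages 8:1--8:17, 2022.

\bibitem{hasanvand}
M.~Hasanvand.
Spanning trees and spanning closed walks with small degrees.
arXiv:1702.06203.

\bibitem{hoogeveen}
J.~A. Hoogeveen.
Analysis of Christofides' heuristic: Some paths are more difficult than cycles.
\emph{Operations Research Letters}, 10:291--295, 1991.

\bibitem{jw}
B.~Jackson and N.~C. Wormald.
$k$-walks of graphs.
\emph{Australasian Journal of Combinatorics}, 2:135--146, 1990.

\bibitem{lka}
J.~Lee, J.~Kwak, and H.-C. An.
Improved algorithms for bounded-degree (subset) traveling salesman problems.
arXiv:2606.31907, 2026.

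\bibitem{mousavi}
R.~Mousavi.
\emph{Approximation Algorithms for Directed Steiner Tree and Traveling Salesman Problems}.
PhD thesis, University of Alberta, 2023.

\bibitem{schrijver}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\bibitem{serdyukov}
A.~I. Serdyukov.
On some extremal walks in graphs (in Russian).
\emph{Upravlyaemye Sistemy}, 17:76--79, 1978.

\bibitem{sl}
M.~Singh and L.~C. Lau.
Approximating minimum bounded degree spanning trees to within one of optimal.
\emph{Journal of the ACM}, 62(1):1:1--1:19, 2015.

\bibitem{tutte}
W.~T. Tutte.
A short proof of the factor theorem for finite graphs.
\emph{Canadian Journal of Mathematics}, 6:347--352, 1954.

\end{thebibliography}

\end{document}
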